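\documentclass[10pt, reqno]{amsart}

\usepackage{amssymb,latexsym}
\usepackage{eucal}

\newtheorem*{th1}{Theorem}
\newtheorem*{lm1}{Lemma 1}
\newtheorem*{lm2}{Lemma 2}
\newtheorem*{lm3}{Lemma 3}
\newtheorem*{lm4}{Lemma 4}

\newtheorem*{cr1}{Corollary 1}
\newtheorem*{cr2}{Corollary 2}
\newtheorem*{cr3}{Corollary 3}
\newtheorem*{cr4}{Corollary 4}
\newtheorem*{cr5}{Corollary 5}

\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}

\DeclareMathOperator{\mg}{\textnormal{mg}}
\DeclareMathOperator{\sgn}{\textnormal{sgn}}
\DeclareMathOperator{\im}{\textnormal{Im}}
\DeclareMathOperator{\SO}{\textnormal{SO}}

\begin{document}

\title[Mixed genus of normal generators of free products]
{Mixed genus of normal generators of free products of groups}
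\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Howie, a free product of three nontrivial cyclic groups is not the normal closure of one element. We extend this to any number of factors and relators by means of the mixed genus $\mg$ of Ivanov and Klyachko. If a free product of $n$ nontrivial cyclic groups is the normal closure of $w, v_1, \dots, v_m$, then $\mg(v_1) + \dots + \mg(v_m) \ge n-2$, and this bound is sharp. Our theorem also shows that a perfect one-relator quotient of such a free product needs at least $n-2$ generators, and that the free product of three nontrivial cyclic groups and a free group of rank $k$ is not the normal closure of $k+1$ elements.
\end{abstract}

\maketitle

\section{Introduction}

The {\em weight} of a group is the least number of elements whose normal closure is the whole group. If $a$ and $b$ have coprime finite orders, then the relation $ab=1$ kills both of them, so a free product of two cyclic groups may have weight one. Howie \cite{How02} proved the conjecture of Scott and Wiegold that this never happens for three nontrivial cyclic factors. For more factors, the weight is expected to be at least half their number, see Lennox and Wiegold \cite{LW} and \cite{How02}. In other words, the following statement is conjectured.

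\begin{enumerate}
\item[(W)] A free product of $2m+1$ nontrivial cyclic groups is not the normal closure of $m$ elements.
\end{enumerate}

Howie's theorem is the case $m=1$, and we know of no proof for any $m \ge 2$. Our Theorem deals with arbitrarily many relators, at the price of a restriction on the form of some of them. Throughout, $F_k$ is the free group with basis $x_1, \dots, x_k$, where $k \ge 0$.

\begin{th1}
Let $G_1, \dots, G_n$ be groups each of which has a quotient of prime order, and let $\FF = G_1 * \dots * G_n$. Let $w_0, \dots, w_k$ and $h_1, \dots, h_s$ be arbitrary elements of $\FF * F_k$, and let $Q$ be the quotient of $\FF * F_k$ by the relations
$$
w_0 = w_1 = \dots = w_k = 1, \qquad [h_i, h_j] = 1 \quad (1 \le i < j \le s).
$$
If $s \le n-3$, or if $n$ is odd and $s = n-2$, then $Q$ has a nontrivial homomorphism to $\SO(3)$. In particular, $Q \ne 1$.
\end{th1}

The hypothesis on the factors holds for all nontrivial cyclic groups and, more generally, for all finitely generated groups that are not perfect. Howie's theorem corresponds to $n=3$ and $k=s=0$. {\em In Corollaries 1, 3 and 4, $\FF$ is a free product of $n$ groups as in the Theorem.}

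Ivanov and Klyachko \cite{IK} defined the {\em mixed genus} $\mg(v)$ of an element $v$ of a free product as the least value of $2g+\ell$ over all factorizations
\begin{equation}\label{mcf}
v = c_1 \dots c_g\, d_1 \dots d_\ell
\end{equation}
in which the $c_i$ are commutators and each $d_i$ is conjugate into a free factor. It is at most twice the genus, or commutator length, studied by Culler \cite{Cull81}. The main result of \cite{IK} is a sharp lower bound for the mixed genus of a product of powers of conjugate elements. We obtain a sharp lower bound for the mixed genus of normal generators.

\begin{cr1}
If $\FF$ is the normal closure of elements $w, v_1, \dots, v_m$, where $m \ge 0$, then
$$
\mg(v_1) + \dots + \mg(v_m) \ge n-2 .
$$
\end{cr1}

Nothing is assumed about $w$. Equality is attained for every $n \ge 2$: if the factors are cyclic groups $\langle a_i \rangle$ of distinct prime orders, take $w = a_1a_2$ and $v_j = a_{j+2}$ for $j = 1, \dots, n-2$.

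We can now confirm (W) in two cases, for all $m$.

\begin{cr2}
A free product of $2m+1$ nontrivial cyclic groups, $m \ge 1$, is not the normal closure of elements $w_1, \dots, w_m$ if one of the following holds.
\begin{enumerate}
\item[(a)] Each of $w_2, \dots, w_m$ has mixed genus at most $2$, for example, is a commutator.
\item[(b)] At least $m-1$ of the factors are infinite.
\end{enumerate}
\end{cr2}

By Grushko's theorem, $\FF$ needs at least $n$ generators. The next statement shows that a single relation that kills the abelianization of $\FF$ leaves this lower bound almost unchanged.

\begin{cr3}
Suppose that $n \ge 3$ and that the quotient of $\FF$ by the normal closure of one element is perfect. Then this quotient needs at least $n-2$ generators, and at least $n-1$ generators if $n$ is odd.
\end{cr3}

For odd $n$ the bound is attained by the group
\begin{equation}\label{orb}
\langle\, a_1, \dots, a_n \mid a_1^{p_1}, \dots, a_n^{p_n},\ a_1 \dots a_n \,\rangle ,
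\end{equation}
where $p_1, \dots, p_n > 1$ are pairwise coprime. The ranks of such groups were found by Peczynski, Rosenberger, and Zieschang \cite{PRZ}. In Corollary 3, the relator $a_1 \dots a_n$ may be replaced by any element whose image generates the abelianization.

The Kervaire--Laudenbach problem concerns the effect of adding equally many generators and relators to a group. Gerstenhaber and Rothaus \cite{GR} showed that a finite group embeds in the resulting group whenever the matrix of exponent sums is nonsingular. Klyachko \cite{Kl93} proved this for torsion free groups and one relator of exponent sum $\pm 1$, and the general case is the subject of the recent preprint \cite{OAI}. These results say that $G * F_k$ has weight greater than $k$ for the nontrivial groups $G$ to which they apply. For free products we gain one more unit.

\begin{cr4}
If $n \ge 3$, then $\FF * F_k$ has weight at least $k+2$. Equivalently, a group obtained from $\FF$ by adding $k$ generators and $k$ relators is never the normal closure of one element.
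\end{cr4}

For three cyclic factors $\langle a_i \rangle$ of pairwise coprime finite orders, the weight is exactly $k+2$, since $a_1a_2, a_3, x_1, \dots, x_k$ are normal generators. The abelianization gives only the bound $k+1$.

Questions about weight are closely related to Dehn surgery, see \cite{Gor83}, \cite{How02}, \cite{CL}.

\begin{cr5}
{\rm (a)} Let $Y_1, Y_2, Y_3$ be closed orientable $3$-manifolds with $H_1(Y_i; \ZZ) \ne 0$. If the connected sum of $Y_1, Y_2, Y_3$ and $k$ copies of $S^1 \times S^2$ is obtained by surgery on a link in $S^3$, then the link has at least $k+2$ components.

{\rm (b)} Suppose that a Seifert fibered homology sphere with $n \ge 3$ exceptional fibers is obtained by surgery on a link in $S^3$ whose components bound disjoint Seifert surfaces of total genus $g$. Then $2g \ge n-2$.
\end{cr5}

Our results fall short of (W). When the factors have pairwise coprime finite orders, Nielsen transformations turn any tuple of normal generators into one in which all elements but one are products of commutators. However, the number of these commutators enters the bound of Corollary 1, and we are unable to remove this dependence. The method also says nothing about perfect factors. In particular, it does not settle Gordon's conjecture \cite[Conjecture 9.5]{Gor83} that every free product of three nontrivial groups has weight greater than one. For nontrivial left-orderable factors, Chen and Lodha \cite{CL} proved that two factors already suffice.

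The starting point of the proof is due to Howie \cite{How02}: one sends the generators to conjugacy classes of unit quaternions, chooses the angles with care, and exploits the circle action given by conjugation. The treatment of $w_1, \dots, w_k$ is an equivariant form of the degree argument of \cite{GR}. We replace Howie's computation of the degree of an equivariant map by the localization formula of \cite{AB}, \cite{BV}. This allows us to impose all the relations at once, each $h_i$ using up one free factor. For an arbitrary number of factors, the resulting sum over fixed points is shown to be nonzero by a second moment estimate.

Sect. 2 contains a normalization of the relators and the choice of angles. In Sect. 3 we recall the localization formula and construct the forms to which it is applied. The Theorem and the corollaries are proved in Sect. 4.

\section{Preliminaries}

In this section, $\FF$ is the free product of cyclic groups $\langle a_1 \rangle, \dots, \langle a_n \rangle$ of prime orders $p_1, \dots, p_n$. Elements of $\FF * F_k$ are represented by words in the letters $a_i$, $x_j$, and exponent sums of words are regarded as integers.

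\begin{lm1}
Suppose that the group $Q$ defined in the Theorem is perfect. Then the primes $p_1, \dots, p_n$ are distinct. Moreover, without changing $k$, $s$, or the isomorphism type of $Q$, we may assume that $w_0, \dots, w_k$ are words with the following properties.
\begin{enumerate}
\item[(N1)] For $j = 1, \dots, k$, the exponent sum of $x_j$ in $w_j$ is $1$, and the exponent sum of every other letter in $w_j$ is $0$.
\item[(N2)] The exponent sum of every $x_j$ in $w_0$ is $0$, and the exponent sum $e_i$ of $a_i$ in $w_0$ is not divisible by $p_i$.
\end{enumerate}
\end{lm1}

\begin{proof}
The relations $[h_i,h_j]=1$ do not affect the abelianization. Hence the images of $w_0, \dots, w_k$ generate
$$
\ZZ/p_1\ZZ \oplus \dots \oplus \ZZ/p_n\ZZ \oplus \ZZ^k .
$$
In particular, the $k+1$ vectors formed by the exponent sums of $x_1, \dots, x_k$ in these words generate $\ZZ^k$. Elementary row operations over $\ZZ$ take these vectors to the zero vector followed by the standard basis. The operations are realized by Nielsen transformations of $(w_0, \dots, w_k)$, which preserve the normal closure. So we may assume that the exponent sums of the letters $x_j$ are as required.

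For $j \ge 1$, let $m_{ji}$ be the exponent sum of $a_i$ in $w_j$. Apply to all the words $w_j$ and $h_i$ the substitution
$$
a_i \mapsto a_i, \qquad x_j \mapsto x_j\, a_1^{-m_{j1}} \dots a_n^{-m_{jn}} ,
$$
which defines an automorphism of $\FF * F_k$. It does not change the exponent sums of the $x_j$, and afterwards (N1) holds.

The abelianization of $Q$ is now the quotient of $\bigoplus_i \ZZ/p_i\ZZ$ by the subgroup generated by $(e_1, \dots, e_n)$. Since it is trivial, the primes $p_i$ are distinct and $p_i$ does not divide $e_i$.
\end{proof}

We write $\e = (\e_1, \dots, \e_n)$ for an element of $\{1,-1\}^n$ and set $\sgn 0 := 0$.

\begin{lm2}
Let $n$ be odd, let $p_1, \dots, p_n$ be distinct primes, and let $e_i$ be an integer not divisible by $p_i$. Then there are real numbers $\al_1, \dots, \al_n$ such that $p_i \al_i \in \pi\ZZ$, $\al_i \notin \pi\ZZ$, and
\begin{equation}\label{sum}
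\sum_{\e} \e_1 \dots \e_n \, \sgn \sin \Big( \sum_{i=1}^n \e_i e_i \al_i \Big) \ne 0 .
\end{equation}
\end{lm2}

\begin{proof}
Choose an integer $m_i$ with $m_i e_i \equiv \lfloor p_i/2 \rfloor \pmod{p_i}$ and put $\al_i := \pi m_i/p_i$. Since $p_i$ does not divide $m_i$, we have $\al_i \notin \pi\ZZ$. Furthermore,
$$
e_i \al_i = \frac{\pi}{2} - \delta_i + \pi r_i ,
$$
where $r_i \in \ZZ$, $\delta_i = \pi/(2p_i)$ for odd $p_i$, and $\delta_i = 0$ for $p_i = 2$. Denote $D(\e) := \sum_i \e_i \delta_i$, and let $\ii$ be the imaginary unit. As $\exp(\ii \e_i \pi/2) = \ii \e_i$, we get
$$
\exp \Big( \ii \sum_i \e_i e_i \al_i \Big) = (-1)^{r_1 + \dots + r_n}\, \ii^{\,n}\, \e_1 \dots \e_n \exp(-\ii D(\e)) .
$$
Since $n$ is odd, taking imaginary parts gives
$$
\sin \Big( \sum_i \e_i e_i \al_i \Big) = \pm\, \e_1 \dots \e_n \cos D(\e) ,
$$
where the sign does not depend on $\e$. Thus the sum in \eqref{sum} equals $\pm \sum_\e \sgn \cos D(\e)$.

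Because the primes are distinct, the mean value of $D(\e)^2$ satisfies
$$
2^{-n} \sum_\e D(\e)^2 = \sum_i \delta_i^2
< \frac{\pi^2}{4} \Big( \frac{1}{3^2} + \frac{1}{5^2} + \frac{1}{7^2} + \cdots \Big)
= \frac{\pi^2}{4} \Big( \frac{\pi^2}{8} - 1 \Big) < \frac{1}{4} \cdot \frac{\pi^2}{4} .
$$
Therefore $|D(\e)| \ge \pi/2$ for less than a quarter of all $\e$. For the remaining $\e$ we have $\cos D(\e) > 0$, whence $\sum_\e \sgn \cos D(\e) > 0$.
\end{proof}

\section{Circle Actions}

Let the circle $\RR/2\pi\ZZ$ act smoothly on a manifold $X$, and let $v$ be the generating vector field. An {\em equivariant form} on $X$ is a polynomial in a variable $u$ whose coefficients are invariant differential forms. The variable $u$ is given degree $2$. An equivariant form $\eta$ is {\em closed} if
$$
(d + u\, \iota_v)\eta = 0 ,
$$
where $\iota_v$ is contraction with $v$. Products of closed forms, and their pullbacks under equivariant maps, are closed.

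If $X$ is a closed oriented manifold, then $\int_X \eta \in \RR[u]$ is obtained by integrating the coefficients that are forms of degree $\dim X$. In particular,
\begin{equation}\label{zero}
\int_X \eta = 0 \quad \text{if $\eta$ is homogeneous of degree less than $\dim X$.}
\end{equation}

The {\em standard action} on $\CC$ is $\theta \cdot z = e^{\ii\theta} z$, and the standard action on $\CC^d$ is diagonal. We need the following special case of the localization formula.

\begin{lm3}[\cite{AB}, \cite{BV}, see also {\cite[Sect. 7.2]{BGV}}]
Let the circle act on a closed oriented manifold $X$. Suppose that every component $C$ of the fixed point set is oriented, and that its normal bundle is equivariantly isomorphic to $C \times \CC^{d(C)}$ with the standard action. Put $o(C) := 1$ if the orientation of $C$ and the complex orientation of $\CC^{d(C)}$ together give the orientation of $X$, and $o(C) := -1$ otherwise. Then, for every closed equivariant form $\eta$ on $X$,
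$$
\int_X \eta = \sum_C \frac{o(C)}{(\kappa u)^{d(C)}} \int_C \eta|_C ,
$$
where $\kappa \ne 0$ is a constant that depends only on the sign and normalization conventions.
\end{lm3}

We write quaternions as $q = z_1 + z_2 \jj$ with $z_1, z_2 \in \CC = \RR + \RR\ii$. The circle acts on them by the automorphisms
$$
\theta \cdot q := e^{\ii\theta/2}\, q\, e^{-\ii\theta/2} = z_1 + e^{\ii\theta} z_2\, \jj .
$$
Let $S^3$ be the group of unit quaternions, so that $S^3/\{\pm 1\} \cong \SO(3)$, and let $S^2$ be the sphere of purely imaginary unit quaternions. The fixed point set in $S^3$ is the abelian subgroup $T := S^3 \cap \CC$, and the fixed points in $S^2$ are $\ii$ and $-\ii$. The map
$$
P : S^3 \to \CC, \qquad P(z_1 + z_2\jj) := z_2 ,
$$
is equivariant, and $P^{-1}(0) = T$. We orient $T$ in the usual way.

\begin{lm4}
{\rm (a)} There is a closed equivariant form $\xi$ of degree $2$ on $S^2$ that restricts to $u$ at $\ii$ and to $-u$ at $-\ii$.

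{\rm (b)} Let $O$ be a neighborhood of the point $\ast := (1, \dots, 1, 0, \dots, 0)$ of $(S^3)^k \times \CC^s$. There is a closed equivariant form $\lambda$ of degree $3k+2s$ on $(S^3)^k \times \CC^s$ whose support is a compact subset of $O$ and such that
$$
\int_{T^k \times \{0\}} \lambda = u^{k+s} .
$$
\end{lm4}

\begin{proof}
(a) Let $f$ be the $\ii$-coordinate on $S^2$. In cylindrical coordinates, the area form is $\Omega = df \wedge d\theta$ for one of the two orientations, and $v = \partial/\partial\theta$. Hence $\iota_v \Omega = -df$, and $\xi := \Omega + uf$ is as required.

(b) Let $\rho$ be a smooth function on $\RR$, supported near $0$, with $\rho(0)=1$. On $\CC$, with coordinate $z = t_1 + \ii t_2$, put
$$
\tau := u\, \rho(|z|^2) + 2\rho'(|z|^2)\, dt_1 \wedge dt_2 .
$$
Since $\iota_v (dt_1 \wedge dt_2) = -\frac12\, d|z|^2$, the form $\tau$ is closed. It has degree $2$ and restricts to $u$ at $0$.

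Near $1 \in S^3$ we use the coordinates $(t, z_2)$, where $t$ is the imaginary part of $z_1$. Let $\beta$ be a smooth function, supported near $0$, with $\int \beta(t)\, dt = 1$. The form $\beta(t)\, dt \wedge \tau(z_2)$ extends by zero to a closed equivariant form $\tau'$ of degree $3$ on $S^3$, and $\int_T \tau' = u$. We take for $\lambda$ the exterior product of $k$ copies of $\tau'$ and $s$ copies of $\tau$, with the supports of $\rho$ and $\beta$ sufficiently small.
\end{proof}

\section{Proof of Theorem}

Mapping each $G_i$ onto a group of prime order replaces $Q$ by a quotient of the same form. So we may assume that $G_i = \langle a_i \rangle$ has prime order $p_i$. If $n$ is even, then $s \le n-3$, and we may also kill $G_n$. Thus it suffices to treat the case
$$
n \text{ is odd}, \qquad s \le n-2 .
$$
If $Q$ is not perfect then, being finitely generated, it maps onto a group of prime order, which embeds in $\SO(3)$. We therefore assume that $Q$ is perfect and that (N1)--(N2) hold. Choose $\al_1, \dots, \al_n$ as in Lemma~2, and fix words representing $h_1, \dots, h_s$.

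Consider the closed oriented manifold
$$
X := (S^2)^n \times (S^3)^k , \qquad \dim X = 2n+3k ,
$$
with the diagonal circle action. A point $(y_1, \dots, y_n, q_1, \dots, q_k)$ of $X$ assigns to the letters the unit quaternions
$$
a_i \mapsto \cos \al_i + y_i \sin \al_i , \qquad x_j \mapsto q_j .
$$
In this way every word defines a smooth equivariant map $X \to S^3$, which we denote by the same symbol as the word. By the choice of $\al_i$, we have $a_i^{p_i} = \pm 1$ and $a_i \ne \pm 1$ at every point of $X$. Define an equivariant map
$$
\Phi := \big( w_1, \dots, w_k,\ P(h_1), \dots, P(h_s) \big) : X \to (S^3)^k \times \CC^s .
$$

We claim that there is a point of $X$ at which $\Phi = \ast$ and $w_0 = \pm 1$. At such a point, $w_1 = \dots = w_k = 1$, and $h_1, \dots, h_s$ lie in $T$ and hence commute. Passing to $S^3/\{\pm 1\}$, we obtain a homomorphism $Q \to \SO(3)$ that is nontrivial on each $a_i$. So the Theorem follows from the claim.
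\smallskip

Suppose that the claim is false. Let $U \subset X$ be the invariant open set where $w_0 \ne \pm 1$. Then the compact set $\Phi(X \setminus U)$ does not contain $\ast$. Apply Lemma~4(b) to the complement of this set. The pullback $\Phi^* \lambda$ of the resulting form has compact support contained in $U$.

On $U$, the purely imaginary part $\im w_0$ of the quaternion $w_0$ is nonzero, so there is an equivariant map
$$
\nu := \frac{\im w_0}{|\im w_0|} : U \to S^2 .
$$
The form $\nu^* \xi \wedge \Phi^* \lambda$ extends by zero to a closed equivariant form $\eta$ on $X$. Its degree is
$$
2 + 3k + 2s \le 2n + 3k - 2 < \dim X .
$$
By \eqref{zero}, we have $\int_X \eta = 0$.
\smallskip

We now compute this integral by Lemma~3. The fixed point set in $X$ consists of the $2^n$ tori
$$
C_\e := \{ (\e_1 \ii, \dots, \e_n \ii) \} \times T^k , \qquad \e \in \{1,-1\}^n ,
$$
which are points if $k=0$. We orient all of them by the same orientation of $T^k$. The map $P$ identifies the tangent planes of $S^2$ at $\pm \ii$, and the normal planes of $T$ in $S^3$, with $\CC$ carrying the standard action. Hence the normal bundle of $C_\e$ is $C_\e \times \CC^{n+k}$. An orientation of $S^2$ agrees with the complex orientation at exactly one of the two points $\pm \ii$. Therefore
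$$
o(C_\e) = \pm\, \e_1 \dots \e_n ,
$$
with a sign independent of $\e$.

On $C_\e$, all letters take values in the abelian group $T$, and $a_i$ takes the value $\exp(\ii \e_i \al_i)$. The value of a word is then determined by its exponent sums. By (N1), we have $w_j = q_j$ on $C_\e$ for $j \ge 1$. Also $P(h_i) = 0$ on $C_\e$. Thus $\Phi$ maps $C_\e$ identically onto $T^k \times \{0\}$, and
$$
\int_{C_\e} \Phi^* \lambda = u^{k+s} .
$$
By (N2), the map $w_0$ is constant on $C_\e$, with value $\exp(\ii \sum_i \e_i e_i \al_i)$. Since $C_\e$ contains a point at which $\Phi = \ast$, this value is not $\pm 1$. Consequently, $C_\e \subset U$, and on $C_\e$ we have
$$
\nu = \sigma(\e)\, \ii , \qquad \text{where} \quad \sigma(\e) := \sgn \sin \Big( \sum_i \e_i e_i \al_i \Big) .
$$
By Lemma~4(a), the form $\nu^* \xi$ restricts to $\sigma(\e) u$ on $C_\e$. Hence $\int_{C_\e} \eta = \sigma(\e)\, u^{k+s+1}$, and Lemma~3 yields
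$$
0 = \int_X \eta = \pm\, \frac{u^{k+s+1}}{(\kappa u)^{n+k}} \sum_\e \e_1 \dots \e_n\, \sigma(\e) .
$$
This contradicts \eqref{sum}. The claim and the Theorem are proved. \qed
\medskip

It remains to derive the corollaries.

\begin{proof}[Proof of Corollary 1]
For each $v_j$, take a factorization \eqref{mcf} that realizes $\mg(v_j)$. Let $g$ be the total number of commutators in these factorizations and $\ell$ the total number of the other terms, so that $2g+\ell = \sum_j \mg(v_j)$. Suppose that $2g + \ell \le n-3$.

Each of the $\ell$ other terms is conjugate into a free factor. Kill these factors. What remains is a free product of $n' \ge n-\ell \ge 2g+3$ of the groups $G_i$, and it is the normal closure of the images of $w, v_1, \dots, v_m$. Let $h_1, \dots, h_{2g}$ be the images of the entries of the $g$ commutators. The image of every $v_j$ is a product of commutators of these elements. Hence the relations $w=1$ and $[h_i,h_j]=1$ define the trivial group, contrary to the Theorem with $k=0$ and $s = 2g \le n'-3$.
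\end{proof}

\begin{proof}[Proof of Corollary 2]
In case (a), the sum of the mixed genera of $w_2, \dots, w_m$ is at most $2m-2$, whereas Corollary~1 requires it to be at least $2m-1$. In case (b), the group has the form $\FF * F_{m-1}$, where $\FF$ is a free product of $m+2 \ge 3$ nontrivial cyclic groups, and the Theorem applies with $k = m-1$ and $s=0$.
\end{proof}

\begin{proof}[Proof of Corollary 3]
Let $w_0$ be the relator, and suppose that the images of $h_1, \dots, h_s \in \FF$ generate the quotient. Adding the relations $[h_i,h_j]=1$ produces its abelianization, which is trivial. By the Theorem with $k=0$, we have $s \ge n-2$, and $s \ge n-1$ if $n$ is odd.
\end{proof}

\begin{proof}[Proof of Corollary 4]
This is the Theorem with $s=0$.
\end{proof}

\begin{proof}[Proof of Corollary 5]
(a) The fundamental group of a manifold obtained by surgery on an $m$-component link in $S^3$ is the normal closure of $m$ meridians. Each $\pi_1(Y_i)$ is finitely generated and not perfect. So $m \ge k+2$ by Corollary~4.

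(b) Let $Y$ be the homology sphere, and let $\mu_j$ and $l_j$ be the meridian and the Seifert longitude of the $j$th component of the link. All linking numbers vanish and $H_1(Y;\ZZ)=0$, so the surgery relations have the form $\mu_j l_j^{\,r_j} = 1$ with $r_j \in \ZZ$. Killing the longitudes in $\pi_1(Y)$ therefore kills the meridians, and $\pi_1(Y)$ is the normal closure of the $l_j$. Since the Seifert surfaces are disjoint, $l_j$ is a product of $g_j$ commutators, where $g_j$ is the genus of the $j$th surface.

The group $\pi_1(Y)$ maps onto the group \eqref{orb}, where $p_1, \dots, p_n$ are the multiplicities of the exceptional fibers. Hence the free product of the cyclic groups of orders $p_1, \dots, p_n$ is the normal closure of $a_1 \dots a_n$ together with elements $v_j$ such that $\mg(v_j) \le 2g_j$. Corollary~1 gives $2g \ge n-2$.
\end{proof}

\end{document}
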